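\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Itwo}{\mathcal{I}_2}
\newcommand{\Ithree}{\mathcal{I}_3}
\newcommand{\Ifour}{\mathcal{I}_4}
\newcommand{\N}{\mathbb N}
\newcommand{\Tau}{\mathcal T}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\set}[2]{\{#1:#2\}}
\newcommand{\res}[1]{{\restriction}_{#1}}
\newcommand{\up}{{\uparrow}}

\subjclass[2020]{20M18, 20M20, 22A15, 54H15}
\keywords{Symmetric inverse monoid, Polish semigroup, waning function}

\title[Polish semigroup topologies on the symmetric inverse monoid]{A short proof of the classification of the Polish semigroup topologies on the symmetric inverse monoid}
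\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bardyla, Elliott, Mitchell, and P\'eresse proved that, up to inversion, the $T_1$ second countable semigroup topologies on the symmetric inverse monoid $I_\N$ are parametrised by waning functions, and that all of them are Polish. We give a short elementary proof of this theorem, using neither Baire category nor automatic continuity for the symmetric group. The proof also shows, with no countability assumption, that every $T_1$ semigroup topology contained in the Polish inverse semigroup topology of $I_\N$ is Polish.
\end{abstract}
\maketitle

\section{Introduction}

Recall that a \emph{semigroup topology} on a semigroup is a topology for which multiplication is jointly continuous, and that a topology is \emph{Polish} if it is separable and completely metrizable. The basic example is the topology of pointwise convergence on the monoid $\N^\N$ of all transformations of $\N=\{0,1,2,\dots\}$. This monoid has no other Polish semigroup topology~\cite[Theorem 5.4]{main}, and the symmetric group $S_\N$ likewise has only one Polish group topology~\cite{Gaughan,KR}. For an overview of what is known about other transformation monoids see~\cite{BE}.

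The counterpart of $\N^\N$ and $S_\N$ among inverse semigroups is the \emph{symmetric inverse monoid} $I_\N$, whose elements are the injective partial functions from $\N$ to $\N$. For $x,y\in\N$ put
\[
U_{x,y}=\set{h\in I_\N}{(x,y)\in h}\quad\text{and}\quad W_x=\set{h\in I_\N}{x\notin\dom(h)}.
\]
These sets generate a topology $\Itwo$, their images under inversion generate a topology $\Ithree$, and the join of $\Itwo$ and $\Ithree$ is denoted $\Ifour$. Elliott et al.~\cite[Section 5]{main} showed that all three are Polish semigroup topologies, and that $\Ifour$ is the only Polish semigroup topology on $I_\N$ with continuous inversion; see also~\cite{PU}. They proved too that every $T_1$ second countable semigroup topology on $I_\N$ lies above one of $\Itwo$ and $\Ithree$, and below $\Ifour$. Their upper bound rests on the automatic continuity theorem of Kechris and Rosendal~\cite{KR} for $S_\N$.

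Answering \cite[Question 5.17]{main}, Bardyla, Elliott, Mitchell, and P\'eresse~\cite{BEMP} found all of the $T_1$ second countable semigroup topologies on $I_\N$; see Theorem~\ref{main-theorem}. Their proof, the only one we know of, starts from the bounds just mentioned. It transfers the neighbourhoods of finite elements to ``good filters'' at the empty map, finds bases of ``wany sets'' for these filters, and then reduces to finitely wany sets by a combinatorial induction and a Baire category argument in $S_\N$.

In this paper we prove the same theorem without these steps, and without assuming the bounds from~\cite{main}. For a finite set $Y\subseteq\N$ let
\[
C_Y=\set{h\in I_\N}{Y\subseteq\im(h)}.
\]
The point is to study the \emph{closures} of these sets. Continuity of the product $\id_\N\cdot g\cdot\id_\N$ shows that the closures determine the topology (Lemma~\ref{basis}). Continuity of translations shows that whether $g\in\overline{C_Y}$ depends only on the two numbers $|\im(g)|$ and $|Y\setminus\im(g)|$ (Lemma~\ref{closures}). The threshold for the second number, as a function of the first, is the waning function of the topology. The only external result that we use is the textbook fact that a Polish topology remains Polish when countably many closed sets are declared open.

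Several ingredients have earlier sources. Multiplication on one side by a neighbourhood of $\id_\N$ is used at two auxiliary steps in \cite[Section 4]{BEMP}, and our two-sided factorisation (Lemma~\ref{factor}) is in the spirit of property~\textbf{X} from~\cite{main}. Lemma~\ref{lower} is from~\cite{main}, and no novelty is claimed for its proof. The statement of Lemma~\ref{identity} also follows from~\cite{main}. Our direct proof of it uses an uncountable almost disjoint family, a device familiar from the proof of the small index property for $S_\N$ by Dixon, Neumann, and Thomas~\cite{DNT}.

The paper is arranged as follows. Section~\ref{section-results} contains the definitions and statements. In Section~\ref{section-forward} we check that waning functions yield Polish semigroup topologies, and in Section~\ref{section-backward} we extract a waning function from a topology. The two directions are combined in Section~\ref{section-proofs}.

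\section{Main results}\label{section-results}

We use the notation of~\cite{BEMP}. Functions act on the right and are composed from left to right, $\N=\omega$, and $n=\{0,\dots,n-1\}$ for $n\in\N$. Elements of $I_\N$ are sets of pairs, so $|g|=|\im(g)|\in\omega+1$, and $g$ is called finite or infinite accordingly. We write $\id_A$ for the identity on $A\subseteq\N$, and put $g\res{m}=\id_m g$ and $\up g=\set{h\in I_\N}{g\subseteq h}$. Neighbourhoods need not be open. The next two definitions are those of~\cite{BEMP}, the second in an equivalent form.

\begin{definition}[\textbf{The topology $\Tau_f$}]
Given $f:\omega+1\to\omega+1$, let $\Tau_f$ be the topology generated by $\Itwo$ together with
\[
U_{f,n,X}=\set{g\in I_\N}{|\im(g)\setminus X|\geq n\text{ and }|\im(g)\cap X|\leq(n)f}
\]
for all $n\in\N$ and all finite $X\subseteq\N$.
\end{definition}

\begin{definition}[\textbf{Waning function}]
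A function $f:\omega+1\to\omega+1$ is \emph{waning} if it is non-increasing, $(\omega)f=\min_{n\in\N}(n)f$, and $(n+1)f<(n)f$ for every $n\in\N$ with $0<(n)f<\omega$.
\end{definition}

Inversion is an anti-automorphism of $I_\N$, so it carries any semigroup topology $\Tau$ to a homeomorphic semigroup topology $\Tau^{-1}$. Our purpose is to prove the following.

\begin{theorem}[Bardyla, Elliott, Mitchell, and P\'eresse~\cite{BEMP}]\label{main-theorem}
For every $T_1$ second countable semigroup topology $\Tau$ on $I_\N$, one of $\Tau$ and $\Tau^{-1}$ equals $\Tau_f$ for a waning function $f$.

Conversely, $\Tau_f$ is a Polish semigroup topology on $I_\N$ for every waning function $f$, and different waning functions give different topologies.
\end{theorem}

The proof gives two further statements. The first is the description of the inclusions among these topologies.

\begin{theorem}[\cite{BEMP}]\label{order-theorem}
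Let $f$ and $g$ be waning functions. Then $\Tau_f\subseteq\Tau_g$ if and only if $(i)f\geq(i)g$ for all $i\in\omega+1$.
\end{theorem}

The second says that an upper bound can replace second countability in Theorem~\ref{main-theorem}.

\begin{theorem}\label{no-countability}
A $T_1$ semigroup topology on $I_\N$ is Polish if and only if it is contained in $\Ifour$.
\end{theorem}

\section{From waning functions to Polish semigroups}\label{section-forward}

Throughout this section $f$ is a waning function. We show:
\begin{enumerate}[\rm (a)]
\item in Theorem~\ref{polish}, that $\Tau_f$ is a Polish semigroup topology;
\item in Lemma~\ref{recover}, that $f$ can be read off from $\Tau_f$.
\end{enumerate}
Since a finite positive value of $f$ is followed by a smaller one, for all $n,k\in\N$ we have
\begin{equation}\label{drop}
(n+k)f>0\quad\Longrightarrow\quad (n)f\geq(n+k)f+k,
\end{equation}
where the last sum is a sum of cardinals.

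Sending undefined values to a new point $*$ identifies $(I_\N,\Itwo)$ with the monoid of those self-maps of the discrete space $\N\cup\{*\}$ which fix $*$ and take no value in $\N$ twice, under pointwise convergence. This monoid is closed in the space of all self-maps, so $\Itwo$ is a Polish semigroup topology. In $\Itwo$, the sets $\set{h}{h\res{m}=g\res{m}}$ are clopen, as are the sets $\up p$ for finite $p$. The sets $C_Y$ and $\set{h}{|\im(h)\setminus X|\geq n}$ are unions of such sets $\up p$, and so they are open.

\begin{theorem}\label{polish}
The topology $\Tau_f$ is a Polish semigroup topology on $I_\N$.
\end{theorem}
\begin{proof}
For Polishness we argue as in~\cite{BEMP}. The set $U_{f,n,X}$ is the union of the $\Tau_f$-open sets
\[
U_{f,n,X}\cap\up p=\up p\setminus\bigcup\set{C_Y}{Y\subseteq X,\ |Y|>(n)f},
\]
where $p$ ranges over the finite elements with $|\im(p)\setminus X|\geq n$. These sets are $\Itwo$-closed. Thus $\Tau_f$ is generated by a Polish topology and countably many of its closed sets, and every such topology is Polish \cite[Lemmas 13.2 and 13.3]{Kechris}.

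For continuity of multiplication, the subbasic sets from $\Itwo$ need no attention, so let $ab\in U_{f,n,X}$. The condition $|\im(h)\setminus X|\geq n$ is $\Itwo$-open. It therefore suffices to show that
\begin{equation}\label{goal}
|\im(a'b')\cap X|\leq(n)f
\end{equation}
for all $a'$ and $b'$ in suitable $\Tau_f$-neighbourhoods of $a$ and $b$. Put $Y=(X)b^{-1}$ and $k=|Y|=|\im(b)\cap X|$. Since $\im(ab)\subseteq\im(b)$, we have $|\im(b)\setminus X|\geq n$.

If $k\leq(n)f$, then $b\in U_{f,n,X}$, and \eqref{goal} holds whenever $b'\in U_{f,n,X}$.

If $k>(n)f$, then $(n+k)f=0$ by \eqref{drop}. As $|b|\geq n+k$, the set $U_{f,n+k,X\setminus\im(b)}\cap\up(\id_Yb)$ is a neighbourhood of $b$. Each $b'$ in it agrees with $b$ on $Y$ and takes no value in $X\setminus\im(b)$. Hence $(X)(b')^{-1}=Y$, and so $|\im(a'b')\cap X|=|\im(a')\cap Y|$. Thus \eqref{goal} holds if also $a'\in U_{f,n,Y}$. Finally $a\in U_{f,n,Y}$, because $|\im(a)\cap Y|=|\im(ab)\cap X|$ and $|\im(a)\setminus Y|\geq|\im(ab)\setminus X|$.
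\end{proof}

The test elements $h_r$ in the next proof are the ones used to compare topologies in \cite[Section 3]{BEMP}. Recall that $C_{n+k}$ stands for $C_{\{0,\dots,n+k-1\}}$.

\begin{lemma}\label{recover}
Let $n,k\in\N$. Then $\id_n$ lies in the $\Tau_f$-closure of $C_{n+k}$ if and only if $k\leq(n)f$.
\end{lemma}
\begin{proof}
If $k>(n)f$, then $U_{f,n,(n+k)\setminus n}$ contains $\id_n$ and misses $C_{n+k}$. The case $k=0$ is trivial, so let $0<k\leq(n)f$. The elements
\[
h_r=\id_n\cup\set{(r+i,n+i)}{i<k}\in C_{n+k}\qquad(r\geq n)
\]
converge to $\id_n$ in $\Itwo$. If $\id_n\in U_{f,j,X}$, then $|\im(h_r)\setminus X|\geq|n\setminus X|\geq j$ and, by \eqref{drop},
\[
|\im(h_r)\cap X|\leq k+|n\cap X|\leq(n)f+(n-j)\leq(j)f.
\]
So every $h_r$ belongs to $U_{f,j,X}$. Hence $h_r\to\id_n$ in $\Tau_f$.
\end{proof}

\section{From tame topologies to waning functions}\label{section-backward}

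The classification uses only two properties of a semigroup topology, which we now name.

\begin{definition}[\textbf{Tame topology}]
A semigroup topology on $I_\N$ is \emph{tame} if it contains $\Itwo$ and every neighbourhood of $\id_\N$ contains $\up\id_m$ for some $m\in\N$.
\end{definition}

The first two lemmas derive these properties, up to inversion, from the $T_1$ axiom and from second countability, respectively.

\begin{lemma}[\cite{main}]\label{lower}
If $\Tau$ is a $T_1$ semigroup topology on $I_\N$, then $\Tau$ or $\Tau^{-1}$ contains $\Itwo$.
\end{lemma}
\begin{proof}
The continuous map $h\mapsto\id_{\{x\}}h\id_{\{y\}}$ takes the value $\{(x,y)\}$ on $U_{x,y}$ and the value $\varnothing$ elsewhere. Points are closed, so $U_{x,y}$ is clopen.

Since $\varnothing\varnothing\notin U_{0,0}$, the empty map has an open neighbourhood $V$ such that $VV$ misses $U_{0,0}$. As $U_{0,y}U_{y,0}\subseteq U_{0,0}$, the sets
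\[
A=\set{y}{V\text{ misses }U_{0,y}}\quad\text{and}\quad B=\set{y}{V\text{ misses }U_{y,0}}
\]
cover $\N$. Passing to $\Tau^{-1}$ and $V^{-1}$ interchanges them, so we may assume that $A$ is infinite. Fix a bijection $c:\N\to A$. The product $\{(0,x)\}hc$ is empty if $h\in W_x$, and otherwise lies in $U_{0,y}$ for some $y\in A$. So $W_x$ is the preimage of $V$ under $h\mapsto\{(0,x)\}hc$, and is open.
\end{proof}

\begin{lemma}\label{identity}
In a second countable semigroup topology on $I_\N$, every neighbourhood of $\id_\N$ contains $\up\id_m$ for some $m\in\N$.
\end{lemma}
\begin{proof}
Suppose that this fails for a neighbourhood $U$, and choose $h_m\in(\up\id_m)\setminus U$ for every $m$. Identify the finite binary words with natural numbers by a fixed bijection. For $x\in\{0,1\}^\N$, let $a_x\in I_\N$ send each $i\in\N$ to the word $x_0\cdots x_i$.

The triples $(x,a_x,a_x^{-1})$ form an uncountable subspace of the second countable space $\{0,1\}^\N\times I_\N\times I_\N$, so one of them is the limit of a sequence of others. That is, there are $x$ and a sequence $y^k\neq x$ such that, writing $b_k=a_{y^k}$,
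\[
y^k\to x,\qquad b_k\to a_x,\qquad b_k^{-1}\to a_x^{-1}.
\]
Let $m_k$ be the first position where $y^k$ differs from $x$. Since $m_k\to\infty$, we may pass to a subsequence and assume that the $m_k$ are distinct. Now $b_k\res{m_k}=a_x\res{m_k}$, and every word in $T_k=(\N\setminus m_k)b_k$ first differs from $x$ at position $m_k$. Hence the sets $\im(a_x),T_0,T_1,\dots$ are pairwise disjoint. The domain and image of $b_k^{-1}(h_{m_k}\setminus\id_{m_k})b_k$ lie in $T_k$, and so
\[
c=\id_{\im(a_x)}\cup\bigcup_{k\in\N}b_k^{-1}(h_{m_k}\setminus\id_{m_k})b_k
\]
is an element of $I_\N$. But then $h_{m_k}=b_kcb_k^{-1}\to a_xca_x^{-1}=\id_\N$, although no $h_{m_k}$ lies in $U$.
\end{proof}

Our next aim is to show that a tame topology is determined by the closures of the sets $C_Y$. This depends on a purely algebraic observation.

\begin{lemma}\label{factor}
Let $h,v\in I_\N$ and $m\in\N$. If $v$ is infinite, $v\res{m}=h\res{m}$, and $m\cap\im(h)\subseteq\im(v)$, then $h=svt$ for some $s,t\in\up\id_m$.
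\end{lemma}
\begin{proof}
The finite set $F=m\cup\im(h\res{m})$ satisfies $F\cap\im(h)\subseteq\im(v)$. Let $t$ be the union of $\id_F$ and a bijection from $\im(v)\setminus F$ onto $\N\setminus F$. Then $w=vt$ satisfies $w\res{m}=h\res{m}$ and $\im(h)\subseteq\im(w)$. Put $h'=h\setminus h\res{m}$. Since $\im(h')$ misses $\im(w\res{m})$, both the domain and the image of $h'w^{-1}$ miss $m$. Thus $s=\id_m\cup h'w^{-1}$ belongs to $I_\N$, and $sw=w\res{m}\cup h'=h$.
\end{proof}

\begin{lemma}\label{basis}
In a tame topology, the sets
\[
N_{g,m}=\set{h\in I_\N}{h\res{m}=g\res{m}\text{ and }g\in\overline{C_{m\cap\im(h)}}}\qquad(m\in\N)
\]
form a neighbourhood basis at $g$, for every $g\in I_\N$.
\end{lemma}
\begin{proof}
We first check that the infinite elements are dense. Let an open set $O$ contain a finite element $p$. Choose a permutation $\sigma\supseteq p$ of $\N$, and infinite sets $A,B\subseteq\N$ with $A\cap B=\dom(p)$. The continuous map $s\mapsto\id_A s\id_B\sigma$ sends $\id_\N$ to $p$, and so it sends some $\up\id_r$ into $O$. Applying it to the union of $\id_r$ and a bijection $A\setminus r\to B\setminus r$ gives an infinite element of $O$.

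From the open set $\set{h}{h\res{m}=g\res{m}}$ remove those of the finitely many sets $\overline{C_Y}$, $Y\subseteq m$, which do not contain $g$. What remains is open and contains $g$. It lies inside $N_{g,m}$, because $h\in C_{m\cap\im(h)}$ for all $h$. So $N_{g,m}$ is a neighbourhood of $g$.

Now let $U$ be any neighbourhood of $g$. Since $\id_\N g\id_\N=g$, there are $m\in\N$ and an open set $V\ni g$ such that
\[
(\up\id_m)\,V\,(\up\id_m)\subseteq U.
\]
Shrinking $V$, we may assume that $v\res{m}=g\res{m}$ for all $v\in V$. If $h\in N_{g,m}$, then the open set $V\cap C_{m\cap\im(h)}$ is non-empty, and so it has an infinite element $v$. By Lemma~\ref{factor}, $h\in(\up\id_m)\,v\,(\up\id_m)\subseteq U$. Hence $N_{g,m}\subseteq U$.
\end{proof}

It remains to compute the closures. Lemma~\ref{recover} suggests the function that should describe them.

\begin{definition}[\textbf{The function $f_\Tau$}]
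For a tame topology $\Tau$ define $f_\Tau:\omega+1\to\omega+1$ by
\[
(n)f_\Tau=\sup\set{k\in\N}{\id_n\in\overline{C_{n+k}}}\quad(n\in\N),\qquad(\omega)f_\Tau=\min_{n\in\N}\,(n)f_\Tau.
\]
\end{definition}

\begin{lemma}\label{closures}
Let $\Tau$ be a tame topology and $f=f_\Tau$. Then the following hold:
\begin{enumerate}[\rm (i)]
\item for $g\in I_\N$ and finite $Y\subseteq\N$, we have $g\in\overline{C_Y}$ if and only if $|Y\setminus\im(g)|\leq(|g|)f$;
\item $f$ is waning.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $C_Y$ is the intersection of $C_{Y\setminus\im(g)}$ with the open neighbourhood $C_{Y\cap\im(g)}$ of $g$. Therefore
\begin{equation}\label{trim}
g\in\overline{C_Y}\iff g\in\overline{C_{Y\setminus\im(g)}}.
\end{equation}

\begin{claim*}
Suppose that $g\in\overline{C_Y}$. If $p\in I_\N$ and $Z\subseteq\N$ are finite, $|p|\leq|g|$, and $|Z\setminus\im(p)|\leq|Y\setminus\im(g)|$, then $p\in\overline{C_Z}$.
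\end{claim*}
Indeed, by \eqref{trim} we may assume that $Y$ misses $\im(g)$ and $Z$ misses $\im(p)$. Choose a permutation $a$ of $\N$ mapping $\dom(p)$ into $\dom(g)$. Let $b\in I_\N$ be the union of $(ag)^{-1}p$ and a bijection from a subset of $Y$ onto $Z$. The continuous map $h\mapsto ahb$ sends $g$ to $p$ and sends $C_Y$ into $C_Z$. This proves the claim.

\medskip\noindent
(i) Put $k=|Y\setminus\im(g)|$. If $g\in\overline{C_Y}$, then the claim gives $\id_n\in\overline{C_{n+k}}$, and so $k\leq(n)f$, for every finite $n\leq|g|$. Hence $k\leq(|g|)f$.

Conversely, let $k\leq(|g|)f$. If $|g|=n$ is finite, then $\id_n\in\overline{C_{n+l}}$ for some $l\geq k$, and the claim gives $g\in\overline{C_Y}$. If $g$ is infinite, then $k\leq(n)f$ for all $n$, so every $g\res{m}$ lies in $\overline{C_{Y\setminus\im(g)}}$ by the finite case. Tameness gives $\id_m\to\id_\N$, and thus $g\res{m}=\id_mg\to g$. So $g\in\overline{C_Y}$ by \eqref{trim}.

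\medskip\noindent
(ii) The claim, with $g=\id_{n+1}$ and $p=\id_n$, shows that $f$ is non-increasing. Suppose that $0<(n)f<\omega$, and put $k=(n+1)f<\omega$. By (i), $\id_n\in\overline{C_{n+1}}$. Every element of $C_{n+1}\id_{n+1}$ has image exactly $n+1$, and so lies in $\overline{C_{n+1+k}}$, again by (i). Therefore
\[
\id_n=\id_n\id_{n+1}\in\overline{C_{n+1}\id_{n+1}}\subseteq\overline{C_{n+1+k}},
\]
which gives $(n)f\geq k+1>(n+1)f$.
\end{proof}

Substituting Lemma~\ref{closures}(i) into Lemma~\ref{basis}, we obtain
\begin{equation}\label{explicit}
N_{g,m}=\set{h\in I_\N}{h\res{m}=g\res{m}\text{ and }|(m\cap\im(h))\setminus\im(g)|\leq(|g|)f_\Tau}.
\end{equation}
Sets of this form are the basic neighbourhoods used for $\Tau_f$ in \cite[Section 3]{BEMP}.

\begin{corollary}\label{compare}
Let $\Tau$ and $\Tau'$ be tame topologies. Then $\Tau\subseteq\Tau'$ if and only if $f_\Tau\geq f_{\Tau'}$ pointwise. In particular, $f_\Tau$ determines $\Tau$.
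\end{corollary}
\begin{proof}
Closures are smaller in a finer topology, which gives the forward implication. If $f_\Tau\geq f_{\Tau'}$, then by \eqref{explicit} each basic neighbourhood $N_{g,m}$ for $\Tau$ contains the corresponding one for $\Tau'$.
\end{proof}

\section{Proofs of the main results}\label{section-proofs}

\begin{proof}[Proof of Theorems~\ref{main-theorem} and~\ref{order-theorem}]
Let $f$ be a waning function. By Theorem~\ref{polish}, $\Tau_f$ is a Polish semigroup topology. It contains $\Itwo$, so it is tame by Lemma~\ref{identity}, and Lemma~\ref{recover} gives $f_{\Tau_f}=f$. Hence different waning functions give different topologies, and Theorem~\ref{order-theorem} follows from Corollary~\ref{compare}.

If $\Tau$ is any tame topology, then $f=f_\Tau$ is waning by Lemma~\ref{closures}(ii). The tame topologies $\Tau$ and $\Tau_f$ have the same function $f$, so $\Tau=\Tau_f$ by Corollary~\ref{compare}. Finally, if $\Tau$ is a $T_1$ second countable semigroup topology, then $\Tau$ or $\Tau^{-1}$ is tame by Lemmas~\ref{lower} and~\ref{identity}.
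\end{proof}

\begin{proof}[Proof of Theorem~\ref{no-countability}]
Let $\Tau\subseteq\Ifour$ be a $T_1$ semigroup topology. Since $\Ifour^{-1}=\Ifour$, Lemma~\ref{lower} allows us to assume that $\Itwo\subseteq\Tau$. The only subbasic sets of $\Ifour$ containing $\id_\N$ are the sets $U_{x,x}$, and so $\Tau$ is tame. By the previous proof, $\Tau=\Tau_f$ for a waning function $f$, and $\Tau$ is Polish.

Conversely, each $C_{\{y\}}$ is clopen in $\Ifour$, so each $U_{f,n,X}$ is open in $\Ifour$. Thus $\Tau_f$ and $\Tau_f^{-1}$ are contained in $\Ifour$, and by Theorem~\ref{main-theorem} so is every Polish semigroup topology.
\end{proof}

\end{document}
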